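# Exact Paris exponents in a mesoscopic model of subcritical fatigue crack growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a lattice model of fatigue crack growth in which damage accumulates as a power $\gamma$ of the stress amplitude in excess of a threshold $b$, and heals over a time $\tau$. For a uniform material we prove the leading large-crack behavior of the growth rate for all values of these parameters. For $\gamma<2$, the Paris exponent $m$ is fixed by an explicit equation. It decreases continuously as healing becomes faster, reaches $m=2$ at the critical healing time $\tau_c=(1-b)^{-\gamma}$, and stays there for all shorter healing times at which the crack grows. At $\gamma=2$ the Paris law acquires a logarithmic factor with a continuously varying exponent, the growth rate of a crack of half-length $a$ being proportional to $a(\ln a)^3$ in the basic model. We also treat disordered fatigue thresholds, within the independent-crack approximation and for a sufficiently long notch. For every arrangement of thresholds bounded away from zero and infinity, we prove that $m=\gamma$ for all $\gamma>2$, including the range $2<\gamma<4$ that earlier simulations left unresolved. For $\gamma<2$, disorder combined with rapid healing gives exponential growth, corresponding to $m=2$.

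## I. Introduction

A component under cyclic load can fail at stresses well below its static strength, because small cracks lengthen slowly until one of them becomes unstable [1]. Over a wide range of crack lengths this slow stage obeys the empirical Paris law [2],

$$
\frac{da}{dt}\propto(\Delta K)^m\propto a^{m/2},\tag{1}
$$

where $a$ is the half-length of the crack and $\Delta K$ is the amplitude of its stress-intensity factor. A central task for theory is to obtain the exponent $m$ from a description of damage at smaller scales.

Vieira, Andrade and Herrmann [3] considered a line of elements that accumulate damage as a power $\gamma$ of the local stress amplitude. They found $m=\gamma$ for $\gamma>2$ by an asymptotic argument, and $m=6-2\gamma$ for $\gamma<2$ by numerical iteration. A continuum version of the problem is older. For $\gamma<2$ it reduces to an Abel equation, treated by Zobnin, by Bradley and Wu, and by Gluzman and Sornette (see Ref. [4] and references therein). The finite-time singularities found in Ref. [4] for $\gamma<2$, and for $\gamma>2$ with a cutoff at fixed distance from the tip, are equivalent to these two values of $m$.

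Araújo, Vieira, Andrade and Herrmann [5] added three ingredients, one at a time: a minimum stress for damage, healing, and random fatigue thresholds. For $0<\gamma<2$ their numerical results show that the first two change $m$, but no formula was obtained, and the Abel inversion does not apply to them. With disorder they found $m\approx4$ for $\gamma\lesssim2$ and $m=\gamma$ for $\gamma\gtrsim4$, the data in between being inconclusive. Earlier numerical work had indicated that disorder is irrelevant for $\gamma>2$ [3], at least when it is not too strong [6]. The combination of disorder and healing was proposed in Ref. [5] as an open problem.

Here we determine the asymptotic growth rate of the uniform model, with the stress threshold and healing acting together. We work directly on the lattice and assume no scaling form. This yields the exponent $m(\gamma,b,\tau)$, a sharp transition at a finite healing time, and the logarithmic factors on the critical lines. We then prove two results for disordered materials which hold realization by realization.

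Section II defines the model, and Sec. III states and proves the solution of the uniform case. Its consequences for the stress threshold and for healing are drawn in Sec. IV. Disorder is the subject of Sec. V, and Sec. VI contains our conclusions.

## II. The model

We use the geometry of Refs. [3,5]: a straight crack in an infinite elastic sheet, growing along its own line by the rupture of discrete elements. The element length and the external stress amplitude are set to one. A crack of half-length $a$ produces the stress amplitude $\Delta\sigma=x/\sqrt{x^2-a^2}$ at a distance $x$ from its center, and the successive elements ahead of a tip feel the values at $x=a+1,a+2,\dots$. The initial notch has half-length $a_0\ge1$. Sums over lengths run over $a_0,a_0+1,\dots$.

The damage of an intact element starts from zero and obeys

$$
\frac{dF}{dt}=(\Delta\sigma-b)^\gamma-\frac F\tau ,\tag{2}
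$$

with $\gamma>0$, $0\le b\le1$ and $0<\tau\le\infty$. This combines the threshold rule of Ref. [5] with the healing rule of Refs. [5,7]. An element breaks when $F$ reaches its fatigue threshold, which equals one in the uniform case.

We write $s=\gamma/2$ and, for $z=a/x$,

$$
\kappa(z)=\left[(1-z^2)^{-1/2}-b\right]^\gamma,\qquad \varphi(z)=\kappa(z)-\kappa(0).\tag{3}
$$

We also define

$$
\tau_{\min}=\frac1{\kappa\big(a_0/(a_0+1)\big)},\qquad \tau_c=(1-b)^{-\gamma},\qquad \lambda=(1-b)^\gamma-\frac1\tau .\tag{4}
$$

The uniform crack starts to grow only if $\tau>\tau_{\min}$ [5], which we assume. Notice that $\tau_{\min}<\tau_c$. The parameter $\lambda$ is positive when the remote load alone would eventually break an element.

Below, $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ lies between two positive constants. The letters $c$ and $C$ denote positive constants which may change from line to line.

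Let $\nu=2$ if $b<1$, and $\nu=2\gamma$ if $b=1$. Differentiating Eq. (3) gives, for $0<z<1$,

$$
\varphi\asymp\frac{z^\nu}{(1-z)^{s}},\qquad \varphi'\asymp\frac{z^{\nu-1}}{(1-z)^{s+1}},\qquad |\varphi''|\le\frac{Cz^{\nu-2}}{(1-z)^{s+2}} .\tag{5}
$$

Near $z=1$, the product $(1-z)^s\kappa$ is analytic in $\sqrt{1-z}$. For $\gamma\ge2$ we therefore have

$$
\varphi(z)=[2(1-z)]^{-s}\left[1+O\big(\sqrt{1-z}\,\big)\right],\tag{6}
$$

an expansion which may be differentiated.

## III. The uniform case

Since $\kappa$ is increasing, the elements break in order and the crack remains symmetric. Let $t(a)$ be the time at which the half-length becomes $a$, let $\delta t(a)=t(a+1)-t(a)$, and let $v(a)=1/\delta t(a)$ be the growth rate.

For $\gamma<2$ and $q>-\nu$, define

$$
\Phi(q)=\lambda+q\int_0^1z^{q-1}\varphi(z)\,dz=\lambda+\int_0^1(1-z^q)\,\varphi'(z)\,dz .\tag{7}
$$

By the second form and Eq. (5), $\Phi$ increases strictly from $-\infty$ to $+\infty$. It thus has a unique zero, which we call $p$. Since $\Phi(0)=\lambda$, the sign of $p$ is opposite to that of $\lambda$.

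Our main result is the behavior of $v(a)$ as $a\to\infty$. For $\gamma<2$,

$$
v(a)\sim\begin{cases}
A\,a^{1-p}, & \lambda>0,\\
\tau^{-1}a\ln a, & \lambda=0,\ \tau<\infty,\\
(p\tau)^{-1}a, & \lambda<0,\\
\Phi'(0)\,a, & b=1,\ \tau=\infty .
\end{cases}\tag{8}
$$

For $\gamma=2$,

$$
v(a)\sim\begin{cases}
A\,a(\ln a)^{1+2\lambda}, & \lambda>0,\\
\tau^{-1}a\ln a\,\ln\ln a, & \lambda=0,\ \tau<\infty,\\
(2|\lambda|\tau)^{-1}a\ln a, & \lambda<0,\\
\tfrac12\,a\ln a, & b=1,\ \tau=\infty .
\end{cases}\tag{9}
$$

For $\gamma>2$,

$$
v(a)\sim A\,a^{\gamma/2}.\tag{10}
$$

In each case $A$ is a positive constant depending on $\gamma$, $b$, $\tau$ and $a_0$. The Paris exponent, $m=2\lim\ln v/\ln a$, is therefore

$$
m=\begin{cases}
2-2p, & \gamma<2\text{ and }\tau>\tau_c,\\
2, & \gamma<2\text{ and }\tau\le\tau_c,\text{ or }\gamma=2,\\
\gamma, & \gamma>2 .
\end{cases}\tag{11}
$$

### Analytical calculations

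The proof turns the dynamics into a linear recursion with positive coefficients. The condition $\Phi(p)=0$ is the analogue of the Cramér–Lundberg equation of renewal theory [8], and the limit we need resembles a strong renewal theorem [9]. Our recursion is not a convolution, so those theorems do not apply directly. We use instead comparison functions and a penalized maximum, two standard devices of maximum-principle arguments [10].

**1. A linear recursion.** Put $w(a)=\int_{t(a)}^{t(a+1)}e^{t/\tau}dt$, so that $e^{t(a)/\tau}=1+\tau^{-1}\sum_{y<a}w(y)$. By Eq. (2), the rupture condition at the tip is

$$
\sum_{y\le a}\kappa\Big(\frac y{a+1}\Big)w(y)=e^{t(a+1)/\tau}.
$$

Eliminating the exponential, we find

$$
\sum_{y\le a}\left[\lambda+\varphi\Big(\frac y{a+1}\Big)\right]w(y)=1 .\tag{12}
$$

The waiting times are recovered from

$$
\delta t(a)=\tau\ln\left[1+\frac{w(a)}{\tau+\sum_{y<a}w(y)}\right],\tag{13}
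$$

which reads $\delta t=w$ when $\tau=\infty$.

Subtracting Eq. (12) at consecutive values of $a$ gives $\mathcal Lw(a)=\delta_{a,a_0}$, where

$$
\mathcal Lu(a)=D(a)u(a)-\sum_{y<a}J(y,a)u(y).\tag{14}
$$

Here $D(a)=\lambda+\varphi\big(a/(a+1)\big)$ is positive because $\tau>\tau_{\min}$. By Eq. (5),

$$
J(y,a)\equiv\varphi\Big(\frac ya\Big)-\varphi\Big(\frac y{a+1}\Big)\asymp\frac1a\Big(\frac ya\Big)^{\nu}\Big(1-\frac ya\Big)^{-s-1}.\tag{15}
$$

In particular $J>0$, and hence $w>0$. The transposed operator is

$$
\mathcal L^*U(y)=D(y)U(y)-\sum_{x>y}J(y,x)U(x).
$$

**2. Trial functions.** With $\ell(a)=1+\ln a$, we choose three functions as follows.

| | $W$ | $U$ | $V$ |
|---|---|---|---|
| $\gamma<2$ | $a^{p-1}$ | $a^{-p}$ | $a^{-\epsilon}$, with $0<\epsilon<\min(1-s,\,p+\nu)$ |
| $\gamma=2$ | $a^{-1}\ell^{-1-2\lambda}$ | $\ell^{2\lambda}$ | $\ell^{-1/2}$ |
| $\gamma>2$ | $a^{-s}$ | $1$ | $a^{-\epsilon}$, with $0<\epsilon<\min(\tfrac12,\,s-1)$ |

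In all cases $V\le1$ decreases to zero and $a|V'|\le V$. We will prove that

$$
w(a)/W(a)\ \text{tends to a finite positive limit}.\tag{16}
$$

The proof rests on three estimates, which are verified in steps 3 and 4:

$$
U\,\mathcal LW=o(|V'|),\qquad U\,\mathcal L(WV)\sim c\,V',\tag{17}
$$

$$
\sum_yW(y)\,|\mathcal L^*U(y)|<\infty,\tag{18}
$$

$$
H(y,a)\equiv\sum_{x\ge a}J(y,x)U(x)\asymp U(a)\,\varphi(y/a)\qquad(y<a).\tag{19}
$$

**3. Proof of Eq. (17).** We have $\mathcal Lu(a)=\lambda u(a)+S(a+1)-S(a)$, with $S(a)=\sum_{y<a}\varphi(y/a)u(y)$. Let $y_*$ be the largest lattice point not exceeding $a/2$. We subtract the two sums at fixed $y$ for $y\le y_*$, and at fixed distance $j$ from the tip for the remaining terms. For smooth $u$ this gives exactly $\mathcal Lu=\lambda u+I_1+I_2+I_3$, with

$$
\begin{aligned}
I_1&=-\int_a^{a+1}\frac{dX}{X^2}\sum_{y\le y_*}y\,\varphi'(y/X)\,u(y),\\
I_2&=\varphi\Big(\frac{y_*+1}{a+1}\Big)\,u(y_*+1),\\
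I_3&=\int_a^{a+1}dX\sum_{j=1}^{a-y_*-1}\left[\frac{1-z}{X}\varphi'(z)u(Xz)+\varphi(z)u'(Xz)\right]_{z=1-j/X}.
\end{aligned}
$$

For $u=a^{q-1}$, the summand in $I_3$ equals $X^{q-2}\psi_q(z)$, where

$$
\psi_q=z^{q-2}\big[z(1-z)\varphi'+(q-1)\varphi\big]=\frac d{dz}\big[(1-z)z^{q-1}\varphi\big]+qz^{q-1}\varphi .
$$

*The case $\gamma<2$.* Take $u=a^{q-1}$ with $q>-\nu$. Then $I_1$ involves a Riemann sum of $z^q\varphi'$ over $(0,\frac12)$, and $I_3$ one of $\psi_q$ over $(\frac12,1)$. By Eq. (5), their errors are $O(a^{-q-\nu}+a^{-1}\ln a)$ and $O(a^{s-1})$, respectively. After an integration by parts,

$$
\begin{aligned}
a^{1-q}I_1&\to-2^{-q}\varphi(\tfrac12)+q\int_0^{1/2}z^{q-1}\varphi\,dz,\\
a^{1-q}I_2&\to2^{1-q}\varphi(\tfrac12),\\
a^{1-q}I_3&\to-2^{-q}\varphi(\tfrac12)+q\int_{1/2}^1z^{q-1}\varphi\,dz .
\end{aligned}
$$

The terms in $\varphi(\frac12)$ cancel, so that

$$
\mathcal La^{q-1}=a^{q-1}\left[\Phi(q)+O(a^{-\eta})\right]\quad\text{for any }\eta<\min(1-s,\,q+\nu).
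$$

Taking $q=p$ with $\eta>\epsilon$ gives the first half of Eq. (17). Taking $q=p-\epsilon$, where $\Phi<0$, gives the second.

*The case $\gamma=2$.* Take $u=a^{-1}\ell^{-\mu}$ with $\mu$ real. Uniformly in $1\le y\le a$,

$$
\ell(y)^{-\mu}=\ell(a)^{-\mu}\left[1+O\big(\sqrt{a/y}\,/\ell(a)\big)\right].
$$

Since $\varphi'=O(z)$ for $z\le\frac12$, it follows that $I_1/u=-\varphi(\frac12)+O(1/\ell)$ and $I_2/u=2\varphi(\frac12)+O(1/\ell)$. The summand in $I_3$ is

$$
X^{-2}\ell(Xz)^{-\mu}\left[\psi_0(z)-\frac{\mu\,\varphi(z)}{z^2\ell(Xz)}\right].
$$

By Eq. (6), $\psi_0=O\big((1-z)^{-1/2}\big)$, $\psi_0'=O\big((1-z)^{-3/2}\big)$, and

$$
\int_{1/2}^1\psi_0\,dz=\tfrac12-\varphi(\tfrac12),\qquad \sum_jz^{-2}\varphi(z)=\tfrac12X\ln X+O(X).
$$

Adding the three contributions,

$$
\mathcal Lu=u\left[\lambda+\tfrac12(1-\mu)+O(1/\ell)\right].
$$

The choices $\mu=1+2\lambda$ and $\mu=\frac32+2\lambda$ give Eq. (17).

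*The case $\gamma>2$.* Take $u=a^{-s-\theta}$, with $\theta=0$ or $\theta=\epsilon$. By Eq. (5), $\lambda u+I_1+I_2=O(a^{-1-\nu}+a^{-s-\theta}\ln a)$. By Eq. (6), with $q=1-s-\theta$,

$$
\psi_q=-\theta\,[2(1-z)]^{-s}+O\big((1-z)^{1/2-s}\big).
$$

Summation over $j$ produces the Riemann zeta function:

$$
\mathcal Lu=a^{-1-\theta}\left[-\theta\,2^{-s}\zeta(s)+O(a^{-\eta})\right]\quad\text{for any }\eta<\min(\tfrac12,\,s-1).
$$

With $\eta>\epsilon$, this is Eq. (17).

**4. Proof of Eqs. (18) and (19).** Summation by parts gives

$$
\mathcal L^*U(y)=\lambda U(y)-\sum_{x>y}\varphi(y/x)\,[U(x)-U(x-1)] .
$$

For $\gamma>2$ this equals $\lambda$, and $W$ is summable.

For $\gamma<2$, write $U(x)-U(x-1)=\int_{x-1}^xU'(X)\,dX$. Replacing $\varphi(y/x)$ by $\varphi(y/X)$ under the integral turns the right-hand side into $y^{-p}\Phi(p)=0$. The error made is $O(y^{s-p-1})$ for $x=y+1$. For the other terms it is at most $C\sum_{x>y}J(y,x)x^{-p-1}$, which is of the same order. Hence $W\mathcal L^*U=O(y^{s-2})$.

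For $\gamma=2$, Eq. (6) gives $\sum_{y<x\le2y}\varphi(y/x)/x=\frac12\ln y+O(1)$. These terms cancel $\lambda U$ up to $O(U/\ell)$, and the terms with $x>2y$ contribute $O(U/\ell)$. Hence $W\mathcal L^*U=O(y^{-1}\ell^{-2})$. This proves Eq. (18) in all three cases.

In Eq. (19), the terms with $x\le2a$ have $U(x)\asymp U(a)$. Their coefficients $J$ telescope to a value between $\varphi(y/a)-\varphi(y/2a)$ and $\varphi(y/a)$, and these two are comparable by Eq. (5). The terms with $x>2a$ add at most $Cy^\nu\sum_{x>2a}x^{-1-\nu}U(x)\le C(y/a)^\nu U(a)$, where we use $p+\nu>0$ if $\gamma<2$. This proves Eq. (19).

**5. Two-sided bounds.** The functions $W_\pm=W(1\mp V/2)$ are positive. Since $V'<0$, Eq. (17) shows that $\mathcal LW_+\ge0\ge\mathcal LW_-$ for all $a$ beyond some $N>a_0$. Choose constants such that $cW_-\le w\le CW_+$ for $a\le N$. As $D$ and $J$ are positive, Eq. (14) extends these inequalities to all $a$ by induction. Thus the ratio $r=w/W$ lies between two positive constants.

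**6. An asymptotically conserved flux.** For any $u$, exchanging the order of summation gives

$$
Q_a[u]\equiv\sum_{y<a}H(y,a)u(y)=\sum_{y<a}\left[U\,\mathcal Lu-u\,\mathcal L^*U\right](y).\tag{20}
$$

By Eqs. (17) and (18) and step 5, the right-hand side converges as $a\to\infty$, both for $u=w$ and for $u=W$. Call the limits $Q$ and $Z$. By Eq. (19),

$$
Q_a[W]\ge c\,U(a)W(a)\sum_{a/2\le y<a}\varphi(y/a).
$$

The last sum is of order $a$, $a\ln a$ and $a^s$ for $\gamma<2$, $\gamma=2$ and $\gamma>2$, respectively. In each case the product is bounded below, so $Z>0$.

**7. Convergence.** Let $\bar r=\limsup r$, and choose $n_j\to\infty$ with $r(n_j)\to\bar r$. Fix $\delta>0$, and let $x_j$ maximize $r(y)-\delta V(y)/V(n_j)$ over $y\le n_j$. Comparison with $y=n_j$ gives

$$
r(x_j)\ge r(n_j)+\delta\left[\frac{V(x_j)}{V(n_j)}-1\right],
$$

where the bracket is nonnegative. Since $r$ is bounded, $V(x_j)\to0$, and so $x_j\to\infty$. The same inequality then forces $r(x_j)\to\bar r$ and $V(x_j)/V(n_j)\to1$. Writing $x=x_j$, maximality also gives

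$$
r(y)-r(x)\le\frac{\delta}{V(n_j)}\,[V(y)-V(x)]\qquad(y<x).\tag{21}
$$

For any function $g$,

$$
\mathcal L(Wg)(x)=g(x)\,\mathcal LW(x)+\sum_{y<x}J(y,x)W(y)\,[g(x)-g(y)] .
$$

We apply this to $g=r$, for which the left-hand side vanishes, and to $g=V$. By Eq. (17),

$$
\sum_{y<x}JW\,[r(x)-r(y)]=o\Big(\frac{|V'(x)|}{U(x)}\Big),\qquad \sum_{y<x}JW\,[V(y)-V(x)]\le C\,\frac{|V'(x)|}{U(x)} .
$$

The identity $|\xi|=\xi+2\max(-\xi,0)$ and Eq. (21) now yield

$$
\sum_{y<x}JW\,|r(x)-r(y)|\le\frac{|V'(x)|}{U(x)}\left[o(1)+\frac{C\delta}{V(n_j)}\right].
$$

By Eqs. (5), (15) and (19), $H(y,x)\le CxU(x)J(y,x)$. Using also $x|V'(x)|\le V(x)$, we obtain

$$
\big|Q_x[w]-r(x)Q_x[W]\big|\le o(1)+C\delta\,\frac{V(x)}{V(n_j)} ,
$$

with $C$ independent of $\delta$. Letting $j\to\infty$ and then $\delta\to0$ gives $\bar r=Q/Z$. The same argument applied to $-r$ gives $\liminf r=Q/Z$. Together with step 5, this proves Eq. (16).

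**8. The growth rate.** If $\gamma>2$ or $\lambda>0$, then $W$ is summable. Equations (13) and (16) show that $\delta t/W$ has a positive limit, which is Eq. (10) and the first lines of Eqs. (8) and (9).

If $\gamma\le2$, $\lambda\le0$ and $\tau<\infty$, the sum of $W$ diverges and $\delta t(a)\sim\tau W(a)/\sum_{y<a}W(y)$. For $\gamma<2$ the sum behaves as $\ln a$ when $\lambda=0$, and as $a^p/p$ when $\lambda<0$. For $\gamma=2$ it behaves as $\ln\ell$ and $\ell^{2|\lambda|}/(2|\lambda|)$, respectively. This gives the second and third lines.

Finally, for $b=1$ and $\tau=\infty$ we have $\delta t=w$, and Eq. (12) reads $\sum_{y<a}\varphi(y/a)w(y)=1$. The same sum with $W$ in place of $w$ tends to $\int_0^1\varphi\,dz/z=\Phi'(0)$ for $\gamma<2$, and to $\frac12$ for $\gamma=2$. This fixes the limit in Eq. (16) and gives the last lines, completing the proof.

## IV. Effects of the stress threshold and of healing

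### A. The case $\gamma<2$

For $b=0$ and $q>0$, Eq. (7) is a beta integral, and the result extends analytically to $q>-2$. Therefore, for $\tau>\tau_c=1$, the Paris exponent is the unique solution in $(2,6)$ of

$$
\frac{\Gamma\!\left(\frac{6-m}4\right)\Gamma\!\left(1-\frac\gamma2\right)}{\Gamma\!\left(\frac{6-2\gamma-m}4\right)}=\frac1\tau .\tag{22}
$$

Without healing the denominator must have a pole, which proves the relation $m=6-2\gamma$ on the lattice. For $\gamma=1$, Eq. (22) holds for any $b$ once its right-hand side is replaced by $b+1/\tau$, provided this is less than one.

For general $b<1$ we can write

$$
\frac{\Phi(q)}{\kappa(0)}=1-\frac{\tau_c}\tau+q\int_0^1z^{q-1}\left[\frac{\kappa(z)}{\kappa(0)}-1\right]dz .
$$

Both $\tau_c$ and $\kappa(z)/\kappa(0)$ increase with $b$, so for $q<0$ this expression decreases with $b$ and with $1/\tau$. Hence, as long as $\tau>\tau_c$, the exponent $m$ decreases strictly with both parameters, and $2<m\le6-2\gamma$.

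At $\tau_c$ the exponent has a kink. Indeed, $m-2\sim2\lambda/\Phi'(0)$ as $\tau\downarrow\tau_c$, whereas $m=2$ in the whole window $\tau_{\min}<\tau\le\tau_c$. In Ref. [5] the value $m=2$ was associated with the limit $\tau\to\tau_{\min}$. It is in fact reached at the longer time $\tau_c$, which does not depend on the notch.

The ends of the interval $0<\gamma<2$ can be treated explicitly. As $\gamma\to0$, the term of order $z^2$ in $\varphi$ gives, uniformly in $-2<q\le0$,

$$
\Phi(q)=\lambda+\frac{\gamma(1-b)^{\gamma-1}q}{2(q+2)}+O(\gamma).
$$

As $\gamma\to2$, the singularity at $z=1$ gives $\Phi(q)=\lambda+q\,[(2-\gamma)^{-1}+O(1)]$, uniformly in $-1\le q\le0$. Thus, whenever the limiting value of $\lambda$ is positive,

$$
m=\begin{cases}
6-\dfrac{2\gamma}{(1-b)(1-1/\tau)}+O(\gamma^2), & \gamma\to0,\\[3mm]
2+2\left[(1-b)^2-\dfrac1\tau\right](2-\gamma)+O\big((2-\gamma)^2\big), & \gamma\to2^- .
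\end{cases}\tag{23}
$$

For $\tau=\infty$ and $0<b<1$ the two slopes differ. This proves that $m(\gamma)$ is nonlinear, as the numerical data of Ref. [5] suggested.

### B. The case $\gamma=2$

In the basic model, with $b=0$ and $\tau=\infty$, Eq. (9) gives $v\sim Aa(\ln a)^3$. The exponent measured from the slope between $a=\sqrt L$ and $a=L$ is then

$$
m_L=2+\frac{12\ln2+o(1)}{\ln L}.\tag{24}
$$

It converges more slowly than any power of $L$, so the power-law finite-size scaling assumed in Refs. [3,5] can only be an effective description. The logarithmic slope of $\ln L$ is $1/\ln L\approx0.087$ at $L=10^5$, which may explain the small scaling exponent $0.089$ fitted in Ref. [3].

### C. Rupture times

For $\gamma\le2$ and $\lambda>0$, the weight $U$ diverges. Equations (19) and (20) then imply $\sum_{y<a}\varphi(y/a)w(y)\to0$, and Eq. (12) gives $\sum_yw(y)=1/\lambda$. The crack therefore becomes infinite at the time

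$$
t_{\rm rup}=-\tau\ln(1-\tau_c/\tau),\tag{25}
$$

whatever the notch size. This is exactly the time at which the remote load alone would break the material. For $\gamma\le2$ and $\lambda\le0$, the crack takes an infinite time to cross an infinite sample.

In a finite sample, $w(a_0)=1/D(a_0)$ diverges as $\tau\downarrow\tau_{\min}$, while every ratio $w(a)/w(a_0)$ stays bounded. Hence $t_{\rm rup}=-\tau_{\min}\ln(\tau-\tau_{\min})+O(1)$, which establishes the logarithmic divergence observed in Ref. [5].

## V. Disorder in the fatigue thresholds

We now allow arbitrary thresholds satisfying

$$
0<F_1\le F_{\rm thr}(x)\le F_2<\infty .
$$

They need not be independent, or even random. This covers the distributions of Ref. [5] at every disorder strength except the maximal one, for which $F_1=0$.

Secondary cracks can now appear, and we describe them by the independent-crack approximation of Ref. [5]. We measure each crack's field from its own tip, as in Sec. II. A crack of $n$ elements thus produces, at a distance $d$ (with $d=1$ for an adjacent element), the amplitude

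$$
\sigma_1=\frac{n/2+d}{\sqrt{d(n+d)}}=\cosh\vartheta,\qquad\vartheta=\frac12\ln\Big(1+\frac nd\Big),\tag{26}
$$

and the total amplitude is $\Delta\sigma=1+\sum_{\rm cracks}(\sigma_1-1)$. From Eq. (26),

$$
\tfrac12\sqrt{n/d}\le\sigma_1\le1+\tfrac12\sqrt{n/d}.\tag{27}
$$

We denote by $n(t)$ the length of the main crack, with $n(0)=n_0=2a_0$, and by $t_n$ the first time at which this length is at least $n$.

### A. The case $\gamma>2$

There exist integers $d_0$, $n_*$ and constants $c$, $C$, depending only on $\gamma$, $b$, $\tau$, $F_1$ and $F_2$, with the following property. If $n_0\ge n_*$, then for every arrangement of thresholds all secondary cracks stay within $d_0$ elements of the main crack, and

$$
c\,n^{-\gamma/2}\le t_{n+4d_0}-t_n\le C\,n^{-\gamma/2}\qquad\text{for all }n\ge n_0 .\tag{28}
$$

The growth rate averaged over a fixed number of elements thus obeys the Paris law with $m=\gamma$, however large the ratio $F_2/F_1$.

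To prove this, consider an element at a tip of the main crack. Secondary cracks only raise its stress. By Eqs. (2) and (27), for $n_0$ large enough,

$$
\frac{dF}{dt}\ge\left(\tfrac12\sqrt n-1\right)^\gamma-\frac{F_2}\tau\ge c_1n^s,
$$

with $c_1>0$ independent of $n_0$. During any period in which a given tip does not move, we therefore have

$$
\int n(t)^s\,dt\le C_1\equiv F_2/c_1 .\tag{29}
$$

In particular, the time spent at length $n$ is at most $C_1n^{-s}$. This gives the upper bound in Eq. (28), and shows that the total elapsed time never exceeds $C_1\sum_{n\ge n_0}n^{-s}$.

Suppose now that, up to some instant, all secondary cracks have stayed within $d_0$ of the main crack. They contain at most $2d_0$ elements, so by Eq. (27) they add at most $d_0$ to the stress anywhere. At a distance $d$ from the main crack, it follows that

$$
\frac{dF}{dt}\le(2+2d_0)^\gamma+(n/d)^s .\tag{30}
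$$

For an element still farther than $d_0$ from the main crack, each past value of $d$ corresponds to one period in which the nearer tip was at rest. Equations (29) and (30) then bound its damage by

$$
F\le C_1\sum_{d>d_0}d^{-s}+C_1(2+2d_0)^\gamma\sum_{n\ge n_0}n^{-s}.\tag{31}
$$

Since $s>1$, we can first choose $d_0$ and then $n_*$ so that each term is at most $F_1/4$. Such an element has $F\le F_1/2$ and cannot be the next to break. Moreover, growth of the main crack only shortens its distance to the secondary cracks. By induction over rupture events, the confinement holds at all times.

Confinement implies that the main crack gains at most $2d_0$ elements per event, so $n(t_n)<n+2d_0$. To reach the length $n+4d_0$, it must therefore absorb an element which at time $t_n$ was farther away than $d_0$. That element needs an additional damage of at least $F_1/2$, and by Eq. (30) it receives damage at a rate of at most $Cn^s$ until $t_{n+4d_0}$. This gives the lower bound in Eq. (28).

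The width $d_0$ required by Eq. (31) diverges as $\gamma\to2^+$. Together with the slow convergence found at $\gamma=2$, this suggests why samples of a few hundred elements [5] did not resolve the range $2<\gamma<4$.

### B. The case $\gamma<2$ with rapid healing

Assume that the remote load cannot break even the weakest element, and that the notch can break the strongest one. Precisely, we require

$$
(1-b)^\gamma<\frac{F_1}\tau\ \ \text{or}\ \ b=1,\qquad\text{and}\qquad\kappa\Big(\frac{a_0}{a_0+1}\Big)>\frac{F_2}\tau .\tag{32}
$$

A uniform system with threshold $F$ maps onto that of Sec. III under $t\to t/F$ and $\tau\to\tau/F$. By Eq. (8), for $F_1\le F\le F_2$ its crack satisfies $\ln a/t\to\omega(F)$. Here $\omega(F)=1/(p_F\tau)$, with $p_F>0$ the zero of Eq. (7) for $\lambda=(1-b)^\gamma-F/\tau$. In the special case $b=1$, $\tau=\infty$, we have $\omega(F)=\Phi'(0)/F$.

For every arrangement of thresholds, the disordered system then obeys

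$$
0<\omega(F_2)\le\liminf_{t\to\infty}\frac{\ln n(t)}t\le\limsup_{t\to\infty}\frac{\ln n(t)}t\le\omega(F_1)<\infty .\tag{33}
$$

The growth is exponential, and the only Paris exponent compatible with it is $m=2$. In particular, the value $m\approx4$ found without healing [5] does not survive rapid healing or the threshold $b=1$.

The proof is a comparison with the two uniform systems. In Eq. (26), $\vartheta$ is the sum of $\frac12\ln(1+1/j)$ over the distances $j$ to the elements of the crack. The function $\cosh\vartheta-1$ is increasing, and it is superadditive because it is convex and vanishes at zero. Consequently, for an interval $I$ and an intact element outside it:

(i) if all elements of $I$ are broken, the stress is at least that of a single crack occupying $I$;

(ii) if all broken elements lie in $I$, the stress is at most that of a single crack occupying $I$.

Moreover, by Eq. (2), damage is an increasing functional of the stress history.

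Consider the uniform system with threshold $F_2$ and the same notch. By (i) and induction on its growth steps, each element that breaks in it has broken no later in the disordered system. This gives the lower bound in Eq. (33).

For the upper bound, run the disordered dynamics while forbidding ruptures outside the crack of the uniform system with threshold $F_1$. By (ii), an element outside that crack carries no more damage than in the uniform system, hence less than $F_1$. The prohibition therefore never acts, and the main crack stays inside the uniform one. This proves Eq. (33).

## VI. Conclusions

We have obtained the asymptotic growth law of the uniform fatigue model for every damage exponent, stress threshold and healing time. For $\gamma<2$, the Paris exponent follows from the zero of the single function (7). It varies continuously with $b$ and $\tau$ until it locks at $m=2$ at the healing time $\tau_c=(1-b)^{-\gamma}$. At $\gamma=2$, the same parameters set the power of a logarithmic factor. The known relations $m=6-2\gamma$ and $m=\gamma$ are special cases, now proved for the discrete dynamics.

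With bounded disorder and a long enough notch, the independent-crack approximation gives $m=\gamma$ for all $\gamma>2$, with or without healing and a stress threshold. For $\gamma<2$ and rapid healing, it gives exponential growth.

Our arguments do not cover disorder with $\gamma\le2$ and slow or absent healing, where cracks nucleate throughout the sample. Whether the value $m\approx4$ reported there [5] is the true asymptotic exponent remains open. So does the extension of Eq. (28) to short notches, to thresholds that can be arbitrarily small, and to fully interacting cracks.
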